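\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{remarke}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\operatorname{Fr}}
\begin{document}
\title{On maximal curves of least Frobenius dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a maximal curve over $\F_{q^2}$ of Frobenius dimension $n+1$, and
let $m_1$ be the first non-gap at a rational point. Then
$n\ge\lceil q/m_1\rceil$. The curves attaining this bound are known when
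$m_1$ divides $q$ or $q+1$. We determine them all, with no condition on $m_1$,
the genus or the characteristic, once $q$ exceeds an absolute constant. For
$q\ge27$ we classify the maximal curves of Frobenius dimension three: each is
a quotient of the Hermitian curve by a group of order two or three, or is the
Giulietti--Korchm\'aros curve.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The length of a Goppa code \cite{Go} is limited by the number of rational
points of the underlying curve, while the genus bounds its defect from the
Singleton bound. One therefore wants to know the curves having as many points
as their genus permits.

Let $k=\F_{q^2}$, of characteristic $p$. A curve $X$ over $k$ of genus $g$ is
\emph{maximal} if $\#X(k)=q^2+1+2gq$. For such a curve the linear system
$\cD=|(q+1)P_0|$ does not depend on $P_0\in X(k)$. Its dimension $n+1$ is the
\emph{Frobenius dimension} of $X$. The value $n=1$ occurs only for the
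Hermitian curve $\cH\colon y^q+y=x^{q+1}$ (\cite{RS}, \cite{FGT}), so we
suppose that $n\ge2$, and also that $g>0$.

There are $n+2$ non-gaps at $P_0$ in $[0,q+1]$. They include $q$, $q+1$ and
the multiples of the first positive non-gap $m_1$. Hence
$n\ge\lceil q/m_1\rceil$, with equality exactly when
\begin{equation}\label{hyp}
(n-1)m_1<q ,
\end{equation}
that is, when every non-gap below $q$ is a multiple of $m_1$.

Fuhrmann and Torres (\cite[Thm.~0.1]{FT}, see also \cite{FGT}) considered the
condition $nm_1\le q+1$, which amounts to \eqref{hyp} together with the
requirement that $m_1$ divide $q$ or $q+1$. They proved that $nm_1=q+1$
characterizes the curve $y^q+y=x^{m_1}$, and conjectured that $nm_1=q$ leads
to $F(y)=x^{q+1}$ with $F$ additive. Abd\'on and Garcia \cite{AG} confirmed
this under a Galois hypothesis, and Ma and Wang \cite[Cor.~6.8]{MW} in
general. Tafazolian \cite{Ta} described the maximal curves whose genus exceeds
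Halphen's number for $\cD$. Ma and Wang also classified, for $q\ge125$, the
maximal curves with $2g\ge q^{5/3}-2q+q^{2/3}$.

All these results concern curves whose genus is large, either absolutely or
relative to $n$. Condition \eqref{hyp} does not provide such a bound. For
instance, it holds at every rational point when $n=2$. In that case, studied
in \cite{CKT} and \cite{FG}, the St\"ohr--Voloch inequalities allow the genus
to be as small as about $q^{3/2}/2$. We remove the divisibility requirement
altogether.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $X$ be a
maximal curve with $g>0$ and $n\ge2$. Suppose that $q\ge q_0$, or that $n=2$
and $q\ge27$. Then $(n-1)m_1<q$ at some rational point if and only if $X$ is
$k$-isomorphic to one of the following curves:
\begin{enumerate}
\item[(i)] $y^q+y=x^m$, where $m\mid q+1$ and $1<m<q+1$;
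\item[(ii)] $F(y)=x^{q+1}$, where $F$ is a monic additive divisor of $T^q+T$
and $1<\deg F<q$;
\item[(iii)] $x^q+x=F(y)^2$, where $p$ is odd, $F$ is a monic additive divisor
of $T^q-T$ and $1<\deg F<q$;
\item[(iv)] the quotient of $\cH$ by an automorphism of order three which is
neither a homology nor an elation;
\item[(v)] the Giulietti--Korchm\'aros curve \cite{GK}
\[
y^\ell+y=x^{\ell+1},\qquad z^{\ell^2-\ell+1}=x^{\ell^2}-x,\qquad q=\ell^3 .
\]
\end{enumerate}
\end{theorem}

For $n=2$ no hypothesis on non-gaps remains.

\begin{corollary}\label{cor}
Let $X$ be a maximal curve of Frobenius dimension three.
\begin{enumerate}
\item[(a)] If $q\ge27$, then $X$ is a quotient of $\cH$ by a group of order
two or three, or is the Giulietti--Korchm\'aros curve.
\item[(b)] For any $q$, if the orders of $\cD$ are $0,1,\ell,q$ with
$\ell>2$, then $q=\ell^3$ and $X$ is the Giulietti--Korchm\'aros curve.
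\end{enumerate}
\end{corollary}

\begin{remarke}
The constant $q_0$ is effective, but we have not computed it, and finitely
many pairs $(q,n)$ remain undecided. For $n\ge3$ we do not know how to
dispense with \eqref{hyp}. The theorem of Ma and Wang on large genus is used
only when $n=2$ and the orders are $0,1,2,q$, and in \S\ref{bounded}.
\end{remarke}

\section{Preliminaries}
We fix the following notation.
\begin{itemize}
\item $K=k(X)$, $N=\#X(k)$, and $\Fr$ is the Frobenius morphism of $X$ over
$k$.
\item $\cK$ is the canonical class and $\cL$ is the class of $(q+1)P_0$.
\item $v_P$ and $H(P)$ are the valuation and the Weierstrass semigroup at $P$.
\item $D^i=D^i_t$ is the $i$th Hasse derivative with respect to a separating
element $t$, and $w'=w_t=D^1w$.
\item For vectors, $a\cdot b=\sum a_ib_i$. When the exponent is a power of
$p$, powers of vectors and matrices are taken entry by entry.
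\end{itemize}

\subsection{Weierstrass points}
We use \cite{SV} freely. Let $\epsilon_0<\epsilon_1<\cdots$ be the orders of
a linear system in the class $M$. For sections $w_0,\dots,w_i$ of the system,
the Wronskian $\det(D^{\epsilon_a}w_b)$ is a section of
$(i+1)M+(\epsilon_0+\dots+\epsilon_i)\cK$. If their span has vanishing orders
$j_0<\dots<j_i$ at $P$, then $j_a\ge\epsilon_a$, and the Wronskian vanishes at
$P$ to order at least $\sum(j_a-\epsilon_a)$.

If $\epsilon_1=1$, the \emph{third order} $\epsilon_2$ is $2$ or a power of
$p$. The number of orders below $p^a$ is the dimension of the span of the
system over $K^{p^a}$ \cite{GV}. By the chain rule,
\begin{equation}\label{chain}
x_t^{2j-1}D_x^jw\in\sum_{i_0+\dots+i_{j-1}=2j-1}
\mathbb Z\,D_t^{i_0}w\,D_t^{i_1}x\cdots D_t^{i_{j-1}}x .
\end{equation}
The next lemma is a variant of the St\"ohr--Voloch bound.

\begin{lemma}\label{sv}
Let $M$ be a $k$-divisor and $a\ge1$. Suppose that for general $P$ some
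section of $M$ vanishes to order at least $a$ at $P$ but not at $\Fr P$. Then
\[
aN\le\tbinom a2(2g-2)+(q^2+a)\deg M .
\]
\end{lemma}
\begin{proof}
Let $\epsilon_0,\dots,\epsilon_i$ be the orders of $|M|$ below $a$. By
hypothesis there is a vector $w$ of $i+2$ sections over $k$ such that
$\det(w^{q^2},D^{\epsilon_0}w,\dots,D^{\epsilon_i}w)\neq0$. This determinant
is a section of $(q^2+i+1)M+(\sum_{b\le i}\epsilon_b)\cK$. At a rational point
choose a $k$-basis of the span of $w$ with orders $j_0<\dots<j_{i+1}$. The
determinant vanishes there to order at least
$\sum_{b\le i+1} j_b-\sum_{b\le i}\epsilon_b\ge\epsilon_{i+1}\ge a$.
\end{proof}

\subsection{Maximal curves}
For every $P\in X$ we have $qP+\Fr P\sim\cL$ \cite{FGT}. By \cite{KT}, the
system $\cD$ is very ample, and it has a subsystem $\cD_0$ which embeds $X$,
with degree $q+1$, by a vector $f$ satisfying $f^q\cdot f=0$. The hyperplane
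$P^\perp$ with coefficients $f(P)^q$ cuts out $qP+\Fr P$. Thus the Hermitian
kernel
\[
h(P,Q)=f(P)^q\cdot f(Q)
\]
vanishes to order $q$ on the diagonal of $X\times X$, to order one on the graph
of $\Fr$, and nowhere else. Since $X\not\cong\cH$, we have $\dim\cD_0\ge3$.

\begin{lemma}\label{kappa}
Let $M$ be a $k$-divisor with $|\cK+\cL-M|\ne\emptyset$, and let $W$ be the
$K^q$-span of $L(M)$ in $K$. There is a well-defined map $\kappa\colon W\to K$
with
\[
\kappa\Bigl(\sum c_i^qw_i\Bigr)=\sum c_iw_i^q\qquad(c_i\in K,\ w_i\in L(M)).
\]
For $w\in W$ and general $P$, some section of $M$ agrees with $w$ to order $q$
at $P$ and has the value $\kappa(w)(P)^q$ at $\Fr P$.
\end{lemma}
\begin{proof}
The required section is $\sum c_i(P)^qw_i$. So we need only show that a
section vanishing on $qP$ vanishes at $\Fr P$, that is,
$h^0(M-\cL+\Fr P)=h^0(M-\cL)$. By Riemann--Roch this holds whenever $\Fr P$ is
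not a base point of $|\cK+\cL-M|$.
\end{proof}

We shall also use two known theorems.

\begin{thm}[{\cite[Thm.~A(i)]{MW}}]\label{mw}
Let $2\le d\le q^{1/3}$ be an integer. A maximal curve with
$2g-2>(q+1)\bigl(\frac{q+1}{d+1}+d-3\bigr)$ is $k$-isomorphic to $\cH/U$ for a
subgroup $U$ of $\mathrm{PGU}(3,q)$ of order at most $d$.
\end{thm}

\begin{thm}\label{halphen}
Let $s\ge3$. A smooth irreducible curve in $\PP^3$ of degree $d>2s^2-2s+1$
with $2g-2>d\bigl(\frac d{s+1}+s-3\bigr)$ lies on a surface of degree at most
$s$.
\end{thm}

This is Halphen's theorem in characteristic $p$. A general plane section has
Hilbert function of decreasing type and an integral minimal curve \cite{B1}.
That curve has degree at most $s$ by the computation of \cite{GP}, and it
lifts to a surface by \cite{B2}.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\subsection{Case: $n=2$}\label{space}
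The main step is stated for $\cD_0$, because it is needed again in
\S\ref{bounded}.

\begin{prop}\label{gk}
Suppose that $\cD_0$ has dimension three and orders $0,1,\ell,q$ with
$\ell\ge3$. Then either $\dim\cD\ge\ell+1$, or $q=\ell^3$ and $X$ is the
Giulietti--Korchm\'aros curve.
\end{prop}

Here $\ell$ is a power of $p$. Put $q'=q/\ell$ and $\tau=q/\ell^2$. For a
divisor $M$ put $d(M)=\deg M/(q+1)$, and let $\gamma=d(\cK)$. Then
$N/(q+1)=q\gamma+q+1$.

Near any given point we may permute the coordinates and scale $f$ so that
$f=(1,t,f_2,f_3)$ is regular and $dt$ does not vanish. Since
$f^q\cdot f=f^q\cdot f'=0$, we may also take $f_3$ to be a unit. We work in
such charts. With $u=f_2/f_3^q$ we have $f=c_0+tc_1+uc_2$, where
\[
c_0=(1,0,0,-f_3^{-q}),\quad c_1=(0,1,0,-t^qf_3^{-q}),\quad
c_2=(0,0,f_3^q,-f_2^q).
\]
These vectors have entries in $K^q$ and form a frame of the bundle $\Pi$ of
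planes $P^\perp$, whose determinant is $-q\cL$. Put $\rho_i=D^iu$ and
$\rho=\rho_\ell$. As $f\wedge f'\wedge D^\ell f=\rho\,c_0\wedge c_1\wedge c_2$,
the zeros of $\rho$ form an effective divisor $\Lambda$ with
\begin{equation}\label{Lambda}
d(\Lambda)=(\ell+1)\gamma+3-q .
\end{equation}
This formula is also valid for $\ell=2$; compare \cite{CKT}.

Since $D^iu=0$ for $1<i<\ell$, we have $u=\alpha^\ell+t\beta^\ell$ with
$\alpha,\beta$ regular. The bundle $T$ of tangent lines is spanned by
\begin{equation}\label{T}
c_0+\alpha^\ell c_2\quad\text{and}\quad f'=c_1+\beta^\ell c_2 .
\end{equation}
Hence $f\wedge f'=\lambda^\ell$ for a morphism $\lambda\colon X\to\PP^5$, whose
hyperplane class $A$ satisfies $\ell A=\cK+2\cL$. Let $e$ be the third order of
$\langle1,\alpha,\beta\rangle$, with $e=\infty$ if these functions are
dependent. From $\rho_{i\ell}=(D^i\alpha)^\ell+t(D^i\beta)^\ell$ we see that
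$e$ is the least $i\ge1$ with $\rho_{i\ell}/\rho\notin K^\ell$.

Put $\xi=(f')^q\cdot f$ and $\zeta=c_2^q\cdot f$. Both lie in $K^\ell+tK^\ell$
and vanish on $X(k)$. As $\xi$ is a nonzero section of $q\cK+(q+1)\cL$, which
has degree $N$, its divisor is $X(k)$. Write
\[
\xi'\zeta-\xi\zeta'=\phi^\ell .
\]
Up to sign this is the determinant of the pairing between $T$ and the $q$th
power of $\Pi/\langle f\rangle$. So it is a section of $\cK+(q^2-q+2)\cL$, and
it vanishes where $f^{q^2}\in T$.

At a rational point outside $\Lambda$ the pencil $\langle\xi,\zeta\rangle$ has
orders $1,\ell$, so $\phi$ has a simple zero. Such points exist, because
$\deg\Lambda<N$. Thus $\phi\ne0$, and its divisor is $X(k)+E$, where $E\ge0$,
every rational point of $E$ belongs to $\Lambda$, and
\begin{equation}\label{E}
\ell\,d(E)=q^2-q+2+\gamma-\ell(q\gamma+q+1).
\end{equation}
The effectivity of $\Lambda$ and $E$ gives
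\begin{equation}\label{gamma}
\frac{q-3}{\ell+1}\le\gamma<q'-1 .
\end{equation}
It follows that $q'>\ell-2$, so $\tau\ge1$.

We now construct a second Hermitian kernel. Let $X^*$ be the conjugate of $X$
over $\F_q$, and $w^*$ the function on $X^*$ conjugate to $w\in K$. Regard
$h=f^*\cdot f$ as a section on $X^*\times X$. Its divisor is
$\Gamma_1+\Gamma_2$, the sum of the graphs of the $q$th power maps $X\to X^*$
and $X^*\to X$. The semilinear involution exchanging the factors fixes $h$ and
exchanges $\Gamma_1$ and $\Gamma_2$. Along $\Gamma_1$ we expand in
$\sigma=t^*-t^q$, with coefficients in $K$. Then $w^*=\sum(D^iw)^q\sigma^i$, so
\[
h\equiv\xi\sigma+\zeta U\pmod{\sigma^q},\qquad
U=\sum_{\ell\le i<q}\rho_i^q\sigma^i .
\]
Let $\partial^*=\partial/\partial t^*$ and $\partial=\partial/\partial t$, and
note that $\partial\sigma=0$. By the Cauchy--Binet formula,
\[
(\lambda^*\cdot\lambda)^\ell=h\,\partial^*\partial h-\partial^*h\,\partial h
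\equiv\phi^\ell(U-\sigma\,\partial^*U)
\equiv\phi^\ell\sum_{i\ge1}\rho_{i\ell}^q\sigma^{i\ell}\pmod{\sigma^q}.
\]
So $\lambda^*\cdot\lambda$ vanishes on $\Gamma_1$, and by symmetry on
$\Gamma_2$. Hence $h_1=(\lambda^*\cdot\lambda)/h$ has the form
$\sum m_{ab}w_a^*w_b$, where the $w_a$ are sections of $M=A-\cL$ and $(m_{ab})$
is a Hermitian matrix over $k$. Put $v=\zeta/\xi$, which is separating because
$\phi\neq0$. Then
\begin{equation}\label{h1}
h_1=\sum_i\eta_i\sigma^i\equiv\frac\phi\xi\cdot
\frac{\sum_{i\ge1}\rho_{i\ell}^{q'}\sigma^{i-1}}{1+vU/\sigma}
\pmod{\sigma^{q'-1}}.
\end{equation}
Lemma \ref{kappa} applies to $M$, since $\cK+\cL-M=(\ell-1)A$. We have
$\eta_i=\sum m_{ab}(D^iw_a)^qw_b\in W$, and the Hermitian symmetry gives
\begin{equation}\label{sym}
\kappa(\eta_i)=D^i\eta_0\qquad(i<q).
\end{equation}

\begin{lemma}\label{key}
We have $e\ge\ell$.
\end{lemma}
\begin{proof}
Suppose that $e<\ell$. Write $\rho^{-1}(K^\ell+tK^\ell)=K^\ell+y_0K^\ell$.
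Then $y_0$ is separating; put $y=y_0^{q'}$. By \eqref{h1},
\[
h_1\equiv\eta_0\sum_j(-v)^j(a_0+ya_1)(U/\sigma)^j\pmod{\sigma^{q'-1}},
\]
where $a_0,a_1\in K^q[[\sigma]]$ have orders $0$ and $e-1$. The series
$a_0(U/\sigma)^j$ and $a_1(U/\sigma)^j$ have coefficients in $K^q$. Their orders
$j(\ell-1)$ and $j(\ell-1)+e-1$ are all distinct, and are at most $q'-2$ for
$j<\tau$. Comparing coefficients successively, we find that $\eta_0v^j$ and
$\eta_0yv^j$ belong to $W$ for $j<\tau$.

By Lemma \ref{kappa}, for general $P$ some section of $M$ agrees to order $q$
with $\eta_0(v-v(P))^{\tau-1}(y-y(P))$, and so has order $a=q'+\tau-1$ at $P$.
Its value at $\Fr P$ is the value at $P$ of
\[
\sum_j\tbinom{\tau-1}j(-v)^{\tau-1-j}
\bigl(\kappa(\eta_0yv^j)^q-y\,\kappa(\eta_0v^j)^q\bigr).
\]
This function is nonzero: the $v^j$ and $yv^j$ with $j<\tau$ are independent
over $K^q$, and the coefficient of $yv^{\tau-1}$ is $\pm\eta_0^q$. As
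$d(M)\le(\gamma-1)/\ell$, Lemma \ref{sv} yields
\[
q^2/\ell<\gamma\bigl(a^2/2-(\tau-1)q\bigr).
\]
But $a<4q'/3$, so $a^2/2<\tau q$ and the right side is less than
$\gamma q<q^2/\ell$. This is a contradiction.
\end{proof}

\begin{lemma}\label{degenerate}
If $e\ge q'$, then $\dim\cD\ge\ell+1$.
\end{lemma}
\begin{proof}
The functions $1,\alpha,\beta$ are dependent over $K^{q'}$. By \eqref{T} there
is a morphism $c\colon X\to\PP^3$ over $k$, of hyperplane class $G$ say, with
$c^q=\mu_0f+\mu_1f'$. Locally $\mu_0,\mu_1$ are regular without common zero.
Applying $D^1$ and $D^\ell$ gives $\mu_1'=-\mu_0$ and
$\mu_0\rho+\mu_1(\beta')^\ell=0$. So the zeros of $\mu_1$ are simple and lie in
$\Lambda$. As $\mu_1$ is a section of $qG-\cK-\cL$, \eqref{Lambda} and
\eqref{gamma} give
\[
q\,d(G)\le\gamma+1+d(\Lambda)<2\gamma+1,\qquad \deg G<2q'.
\]

Suppose that $c(X)$ is not contained in a line. After extracting $p$th roots
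we get a separable net of degree at most $\deg G$. If $\nu$ is its positive
Frobenius order, then $2N\le\nu(2g-2)+(q^2+2)\deg G$ by \cite{SV}. This forces
$\nu\gamma>q$, so $\nu>1$. Then $\nu$ is the third order of the net, and every
rational point is a Weierstrass point of it. Hence
$N\le2q'(2g-2)+3\deg G$, which is false.

So two independent linear forms $l_0,l_1$ over $k$ vanish on $c^q$, and
therefore $l_0(f)l_1(f')=l_1(f)l_0(f')$. As $l_i(f)\in K^\ell+tK^\ell$, it
follows that $l_1(f)/l_0(f)=w^\ell$ with $w$ nonconstant. The $\ell+1$ sections
$l_0(f)w^i$, $0\le i\le\ell$, belong to $\cL$. They do not span all its
sections, because $\cD$ is very ample and $g>0$.
\end{proof}

From now on we may assume that $\ell\le e<q'$.

\begin{lemma}\label{surface}
We have $q\ge\ell^3$, and $X$ lies on a surface of degree at most $\ell+1$.
\end{lemma}
\begin{proof}
For $i\le\ell-2$, Lemma \ref{key} and \eqref{h1} give
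$\eta_i/\eta_0=(\rho_{(i+1)\ell}/\rho)^{q'}\in K^q$. By \eqref{sym} this
quotient equals $(D^i\eta_0/\eta_0)^q$. On the other hand
$\eta_{\ell-1}/\eta_0=(\rho_{\ell^2}/\rho)^{q'}-\rho^qv$ is not a $p$th power.
Hence the symmetric function $\Theta=h_1/(\eta_0^*\eta_0)$ has the expansion
\[
\Theta=\eta_0^{-q}+\chi\sigma^{\ell-1}+\cdots,\qquad\chi\ne0 .
\]
Along $\Gamma_1$, then, $\partial^*\Theta$ has order exactly $\ell-2$ and
$\partial\Theta$ has order at least $\ell-1$. By symmetry $\partial^*\Theta$
has order at least $\ell-1$ along $\Gamma_2$.

Now $\eta_0$ is a section of $(q+1)M$. Let $\Lambda_0$ be the reduced divisor
of poles of $\eta_0'/\eta_0$. Since $(\eta_0'/\eta_0)^\ell=\rho_{2\ell}/\rho$ in
every chart, we have $\ell\Lambda_0\le\Lambda$. Put $M_2=A-(\ell-1)\cL$. Then
\[
h_2=h^{2-\ell}\bigl(\partial^*h_1-(\eta_0'/\eta_0)^*h_1\bigr)
=h^{2-\ell}\eta_0^*\eta_0\,\partial^*\Theta
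\]
is a regular section of $(\cK+M_2+\Lambda_0)^*\boxtimes M_2$ which vanishes on
$\Gamma_2$ but not on $\Gamma_1$. In particular $\deg M_2\ge0$, so
$q'+1>\gamma+2\ge\ell(\ell-1)$. As $q'$ is a power of $p$, we get
$q'\ge\ell^2$.

The restriction of $h_2$ to $\Gamma_1\cong X$ is a nonzero section of
$q(\cK+\Lambda_0)+(q+1)M_2$ which vanishes on $X(k)$. In \eqref{h1} the
function $v$ is regular, so $\eta_{\ell-2}$ and $\eta_{\ell-1}$ are divisible by
$\phi/\xi$. Hence the restriction has order at least
$v_P(E)-(\ell-2)v_P(\xi)$ at each $P$. As the rational points of $E$ lie in
$\Lambda$, it has at least $N+\deg E-(\ell-1)\deg\Lambda$ zeros. Therefore
\begin{equation}\label{Ebound}
d(E)\le(q+1)(d(M_2)-1)+(q'+\ell-1)\,d(\Lambda).
\end{equation}

By Theorem \ref{halphen} it remains to show that
$\gamma>\gamma_0:=\frac{q+1}{\ell+2}+\ell-2$. If $q\ge2\ell^3$, this follows from
\eqref{gamma}. Let $q=\ell^3$. As functions of $\gamma$, the left side of
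\eqref{Ebound} decreases and the right side increases. So it suffices to see
that \eqref{Ebound} fails at $\gamma_0$. There we have
\[
d(M_2)<1,\quad d(\Lambda)=\ell-2+\tfrac7{\ell+2}\ge\tfrac{12}5,\quad
d(E)>q\bigl(d(\Lambda)-1-\tfrac1\ell\bigr).
\]
Thus \eqref{Ebound} would give $d(\Lambda)<\ell^2/(\ell-1)^2\le9/4$, which is
false.
\end{proof}

Let $S$ be a surface of least degree containing $X$. It is integral. It is
unique because $q+1>(\ell+1)^2$, and so it is defined over $k$.

\begin{lemma}\label{form}
We have $e=\ell$, and $S$ has an equation $F(x)=(Jx)^\ell\cdot x$, where $J$ is
a matrix over $k$ of rank at least three.
\end{lemma}
\begin{proof}
By minimality $S$ is not singular along $X$. Its Gauss map has degree at most
$\ell(q+1)$ on $X$, whereas $P\mapsto P^\perp$ has degree $q(q+1)$. So for
general $P$ the section $S\cap P^\perp$ is smooth at $P$. Let $C$ be its
component through $P$, of geometric genus $g_C$. In the frame $c_i(P)$ it is
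given by $(1,t,u_C)$, where $u_C$ agrees with $u$ to order $q$ at $P$.

If the third order $j$ of $C$ were less than $\ell$, its Wronskian would
vanish at $P$ to order at least $q-j\ge\ell^3-\ell+1$. But its degree is at most
$\ell(\ell+1)(\ell-2)+3(\ell+1)$, which is smaller. Hence
$u_C=\alpha_C^\ell+t\beta_C^\ell$, where $\alpha_C,\beta_C$ agree with
$\alpha,\beta$ to order $q'$. The Gauss map of $C$ is the $\ell$th power of
$\lambda_C=(\alpha_C:\beta_C:-1)$, and $\lambda_C$ has orders $0,1,e$ at $P$.
The degree $\delta$ of the net $\lambda_C$ therefore satisfies
\[
\ell^2\le\ell e\le\ell\delta\le2g_C-2+2\deg C\le\ell(\ell+1).
\]
If $\delta=\ell$, then $\lambda_C$ is birational onto a curve of degree $\ell$.
So $2g_C-2\le\ell(\ell-3)$, which contradicts these inequalities. Thus
$\delta=\ell+1$, $e=\ell$, and $C=S\cap P^\perp$ is smooth of degree $\ell+1$.
Such a curve has a unique $g^2_{\ell+1}$ \cite{Ha}. So $\lambda_C$ is linear,
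and $C$ has an equation $(J_Px)^\ell\cdot x$ with $J_P$ invertible (compare
\cite{Pa}).

Let $F$ be an equation of $S$. A general $y\in\PP^3$ lies on $q+1$ of these
planes $P^\perp$. For $2\le j<\ell$, the part of $F(y+x)$ of degree $j$ in $x$
vanishes on all of them, hence identically. So the Hasse derivatives of $F$ of
orders $2,\dots,\ell-1$ vanish, and only monomials $x_a^\ell x_b$ occur in $F$.
Finally $J$ has rank at least three, because $J_P$ does.
\end{proof}

We finish by showing that $S$ is a cone over a Hermitian curve. The
Giulietti--Korchm\'aros curve is also recognized through this cone in
\cite[\S14]{MW}, where its genus is prescribed.

\begin{proof}[Proof of Proposition \ref{gk}]
The section $w=Jf\cdot f^{qq'}$ lies in $K^\ell+tK^\ell$. It vanishes on $X(k)$,
since $w^\ell=(Jf)^\ell\cdot f^{q^2}$. Hence $\xi w'-\xi'w$ is an $\ell$th power
vanishing on $X(k)$. It is a section of a class of degree
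$N+(qq'+1)(q+1)+2g-2$, which is less than $3N$ by \eqref{gamma}. So it is zero.

This means that the linear forms $x\mapsto(f')^q\cdot x$ and
$x\mapsto Jx\cdot f^{qq'}$ are proportional on $T$. Both vanish at $f^{q^2}$,
and $\Pi=T+\langle f^{q^2}\rangle$ generically because $\phi\ne0$. So they are
proportional on $\Pi$. Taking $q$th roots gives
\begin{equation}\label{focal}
J^\dagger f^{q'}\in T,\qquad\text{where } J^\dagger=(J^{\mathsf T})^q .
\end{equation}
By \eqref{T}, the functions $1,\alpha,\beta$ are now dependent over $K^\tau$.
Hence $\tau\le e=\ell$, and so $q=\ell^3$.

Suppose that $J$ is invertible. The zero divisor $Z$ of
$f\wedge J^{-1}f^{q'}$ is reduced, because $f$ is an immersion. Since $T$ is the
intersection of the planes $(Jf)^\ell$ and $f^q$, we have $A=(q'+1)\cL-Z$. So
$d(Z)>\ell+1$. The section $f^q\cdot J^{-1}f^{q'}$ vanishes on $Z$ and is the
$q'$th power of a form of degree $\ell+1$ in $f$, so it is zero. By
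\eqref{focal}, $f^q\cdot J^\dagger f^{q'}$ is zero as well. The uniqueness of
$S$ shows that $J^{-1}$ and $J^\dagger$ are proportional. Then
$f\wedge J^{-1}f^{q'}$ represents $T$, whence $\ell A=(q'+1)\cL-Z=A$. This is
absurd.

So $J$ has rank three; let $O\in\PP^3(k)$ be its kernel. Write
$J^\dagger=J_1^{\ell^2}$. By \eqref{focal} the form $(J_1x)^\ell\cdot Jx$
vanishes on $X$. It is nonzero, as both matrices have rank three, so it is a
multiple of $F$. Comparing the coefficients of the $x_a^\ell x_b$ gives
$(Jx)^\ell\cdot O=0$ for all $x$. Thus $S$ is a cone with vertex $O$. By Lang's
theorem its base $Y$ is projectively equivalent over $\bar k$ to
$y^\ell+y=x^{\ell+1}$. As $\ell+1\nmid q$, we have $O\notin X$, and the
projection $\pi\colon X\to Y$ has degree $\ell^2-\ell+1$.

If $\pi$ ramifies at $P$, then $O\in P^\perp$, that is, $P\in O^\perp$.
Conversely, for $P\in X\cap O^\perp$ the divisor $qP+\Fr P$ is the pull-back of
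a line section of $Y$. This forces $P$ to be rational and totally ramified, and
the line section to be $(\ell+1)\pi(P)$. If $O\in O^\perp$, there would be at
most $\ell+1$ such points, and the Hurwitz formula would give $\gamma<\ell-1$,
against \eqref{gamma}. So $O\notin O^\perp$. Then $O^\perp$ meets $X$
transversally in $q+1$ points, which lie over the $\ell^3+1$ points of
$Y(\F_{\ell^2})$.

Let $z$ be the equation of $O^\perp$ divided by that of the line at infinity of
$Y$. It generates $\bar k(X)$ over $\bar k(Y)$, and $z^{q+1}\in\bar k(Y)$ because
$f^q\cdot f=0$. So $z^{\ell^2-\ell+1}\in\bar k(Y)$, and this function has the
same divisor as $x^{\ell^2}-x$. Thus $X$ is the Giulietti--Korchm\'aros curve
over $\bar k$. An isomorphism between maximal curves of genus at least two is
defined over $k$ \cite[Lemma~2.2]{MW}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
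Here $\cD_0=\cD$, so (b) follows from Proposition \ref{gk}. If $\ell=2$, then
\eqref{Lambda} gives $\gamma\ge(q-3)/3$. For $q\ge27$ this exceeds $(q+1)/4$,
and Theorem \ref{mw} with $d=3$ gives (a).
\end{proof}

An involution of $\cH$ is a homology or an elation, and the quotients by
homologies and elations are of types (i) and (ii). So for $n=2$ and $q\ge27$ the
curve $X$ occurs in Theorem \ref{main}.

\subsection{Case: $n\ge3$ and $nm_1\le q+1$}
We drop the notation of \S\ref{space}. Assume \eqref{hyp} at $P_0$, and put
$m=m_1$, $r=n-1$ and $v=v_{P_0}$. Let $x,z\in L((q+1)P_0)$ have pole orders $m$
and $q+1$. By the minimality of $m$, the function $x$ is separating. Since
$h(P_0,\cdot)$ cuts out $(q+1)P_0$, we can scale $z$ so that
\[
h(P,Q)=z(P)^q+z(Q)-h_0(P,Q),
\]
where $h_0$ is a Hermitian kernel on $L(qP_0)$.

If $m\mid q+1$, then $nm=q+1$ and $X$ is of type (i) by \cite[Thm.~0.1]{FT}.

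If $m\mid q$, then $X$ is of type (ii). This is due to Ma and Wang, but we give
the short argument. Here $h_0$ is a polynomial in $x(P)^q$ and $x(Q)$. After
changing $z$ we may assume that it is divisible by both. The conjugates of $z$
over $k(x)$ are translates $z+c$ with $c^q+c=0$. Let $F\in\F_q[T]$ be the
additive polynomial whose roots are these $c$. Taking norms,
\[
F(h(P,Q))=c_0\,(x(Q)-x(P))^q\,(x(Q)-x(P)^{q^2}),
\]
where $c_0$ is the leading coefficient of $F(z)\in k[x]$. By Hermitian symmetry
$c_0\in\F_q$. Taking for $P$ a zero of $x$ and scaling $x$, we obtain (ii).

So from now on
\[
q=rm+s,\qquad 1\le s\le m-2,\qquad r\ge2 .
\]
Let $y\in L(qP_0)$ have pole order $q$. It is separating, since otherwise $q/p$
would be a non-gap and $m$ would divide $q$. In the identity $h(P,P)=0$, only
$y^{q+1}$ can cancel the pole of $z^q$. So, after completing the square in $y$
and changing $z$,
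\begin{equation}\label{normal}
h(P,Q)=z(P)^q+z(Q)-y(P)^qy(Q)-\sum_{i=1}^rx(P)^{qi}b_i(x(Q)),
\end{equation}
with $\deg b_i\le r$ and $b_i(0)=0$. Putting $\beta=\sum x^{qi}b_i(x)$, we get
\begin{equation}\label{rel}
z^q+z=y^{q+1}+\beta,\qquad y^qy_x=z_x-\beta_x .
\end{equation}

\subsection{Case: $n$ large}
We show that $X$ is of type (iii) if $r$ exceeds an absolute constant $r_0$. All
implied constants in this subsection are absolute.

Call a point \emph{finite} if it does not lie over $x=\infty$. Let $R$ be the
degree of the finite part of the different of $x$. Since $(x,y,z)$ embeds
$X\setminus\{P_0\}$, \eqref{rel} shows that $dy$ does not vanish at a finite
ramification point of $x$.

Let $G$ be the group of automorphisms of $X$ of the form
\[
(x,y,z)\mapsto(x,\ \zeta y+c,\ z+c_1y+c_2).
\]
By \eqref{rel} we have $\zeta^{q+1}=1$, $c\in k$, $c_1=\zeta c^q$ and
$c_2^q+c_2=c^{q+1}$. Let $\varepsilon$ be the number of elements fixing $y$, let
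$\tau$ be the number of translations of $y$ induced by $G$, and let $\omega$ be
the number of values of $\zeta$. Then $m=\varepsilon\tau\omega m'$ for an integer
$m'$, and
\begin{equation}\label{div}
\varepsilon\tau\mid s,\qquad\omega\mid s+1,\qquad\omega\mid\tau-1 .
\end{equation}
There are $\tau(\omega-1)$ nontrivial elements of order prime to $p$. Each fixes
the $q$ simple zeros of some $y-y_0$. The other nontrivial elements fix no
finite point. We put
\[
I=R-q\tau(\omega-1).
\]

Let $C$ be the normalization of a component, other than the diagonal, of the
curve $x(P_1)=x(P_2)$ in $X\times X$. Let $\delta<m$ be its degree over either
factor. Subscripts $1,2$ denote pull-backs, and $Y=y_1-y_2$, $Z=z_1-z_2$. Let
$I_C$ and $J_C$ be the intersection numbers of $C$ with the diagonal at the
finite points and at infinity. Then $\sum I_C=R$ and $\sum J_C=v(dx)+2m$.

\begin{lemma}\label{pairs}
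\begin{enumerate}
\item[(a)] If $Y=0$, then $C$ is the graph of an element of $G$, and $J_C=q+2$.
Otherwise $J_C\le2\delta$, with strict inequality if $I_C>0$.
\item[(b)] If $C$ is not the graph of an element of $G$, then
\[
qI_C\le\delta\bigl(2R+2q+2+v(dx)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On $C$ we have
\[
h_{12}:=h(P_1,P_2)=y_1^qY-Z,\qquad h_{21}:=h(P_2,P_1)=Z-y_2^qY,
\]
so $h_{12}+h_{21}=Y^{q+1}$. Consider a point of $C$ at infinity, with valuation
$w$, ramification index $e$ over either factor, and intersection multiplicity
$i\ge e$ with the diagonal. There $w(Z)\ge i-e(q+2)$, and the divisor of $h$
gives $w(h_{12})=q(i-e(q+2))$.

(a) If $Y=0$, then $Z^q+Z=0$. So $Z$ is a nonzero constant, $e=1$ and $i=q+2$.
Let $Y\ne0$, and use $y_1^qY=Z+h_{12}$. If $i>e(q+2)$, then $w(Y)>q^2$, which
exceeds $\deg Y$. Hence $i\le e(q+2)$ and
\begin{equation}\label{wY}
w(Y)\ge q(i-2e).
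\end{equation}
Now sum over the points at infinity, noting that $Y$ has no finite pole and has
a finite zero if $I_C>0$.

(b) By \eqref{rel},
\[
\Omega:=YZ_x-ZY_x=h_{12}(y_x)_1+h_{21}(y_x)_2 .
\]
The first expression has order at least $-e(2q+2+v(dx))$ at each point at
infinity. The orders of the second at the finite points add up to at least
$qI_C-2\delta R$. So the inequality holds unless $\Omega=0$.

Suppose that $\Omega=0$, so that $h_{12}/h_{21}=-(y_x)_2/(y_x)_1$. The left side
is a unit except possibly where one of $P_1,P_2$ is the Frobenius image of the
other. At such a point the right side is a unit, because $x$ and $y_x$ are
defined over $k$. So the quotient is constant, and $h_{12}=a^qY^{q+1}$ for a
constant $a\ne0$. With \eqref{wY} this gives $i=e$ and $w(Y)=-eq$ at infinity.
Now $Z/Y=(y_1-aY)^q$ has poles only at infinity, each of order at most $e<q$.
So $y_1-aY$ is constant, and $C$ is the graph of an element of $G$.
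\end{proof}

\begin{lemma}\label{numbers}
We have $v(dx)\le(\varepsilon-1)q-2$ and $v(y_x)>(s-1)q$. If $r$ is large, then
\[
I=O(q\tau\omega/r),\qquad\omega\ge2,\qquad s=\tau(\omega-1),\qquad (b_r)_x\ne0 .
\]
\end{lemma}
\begin{proof}
The first inequality follows by summing Lemma \ref{pairs}(a) over $C$. It gives
$v(z_x)\ge-\varepsilon q$. As $\deg\beta_x<r(q+1)$, \eqref{rel} yields
$v(y_x)>(s-1)q$. Since $y_x$ has $R$ finite poles, we get
$R\ge v(y_x)>(s-1)q\ge(\varepsilon-1)q$. Summing Lemma \ref{pairs}(b) now gives
$I\le(3R+2q)/r$, whence $I=O(q\tau\omega/r)$.

If $\omega=1$, then $R=O(q/r)$, so $s=\varepsilon=1$ and $2g\le R$. This is
impossible, because there are $q-1-r\ge2(q-1)/3$ gaps below $q$. So
$\omega\ge2$.

From $R>(s-1)q$ we get $s/\tau<2\omega-1$, while $s/\tau\equiv-1\pmod\omega$ by
\eqref{div}. Thus $s=\tau(\omega-1)$ and $R=sq+I$. Finally, if $(b_r)_x=0$,
then \eqref{rel} would give $v(y_x)\ge(s+m-1)q>R$.
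\end{proof}

\begin{lemma}
If $r$ is large, then $\tau>1$.
\end{lemma}
\begin{proof}
Suppose that $\tau=1$. Put $\mu=m/\omega=\varepsilon m'$ and $d=r\mu+1$. Then
$q+1=\omega d$, and $\mu\ge2$ because $m\nmid q+1$. After a change of $y$ and $z$
preserving \eqref{normal}, the group $G$ contains the maps
$(x,y,z)\mapsto(x,\zeta y,z)$ with $\zeta^\omega=1$.

\smallskip\noindent\textbf{Claim 1.} \emph{We have $q\le2d^3/r$.}

Let $X_1$ be the quotient by these maps. It is not rational, since $\omega<m$ is
a gap. On $X_1$ the functions $x,z$ have coprime pole orders $\mu,d$. So
$2g(X_1)\le(\mu-1)(d-1)$, and the different of $x$ on $X_1$ has degree
$\Delta\le\mu d$.

Let $j>r$ be least with $D_x^jz\ne0$. It is the last order of
$\langle1,x,\dots,x^r,z\rangle$, a system of degree $d$. We have $j<d$, because
on a curve of positive genus the divisors $dP$ cannot be equivalent for
infinitely many $P$. Let $P$ be one of the $q$ zeros of $y$. By \eqref{normal},
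$h(P,\cdot)$ is $z$ plus a polynomial in $x$ of degree at most $r$. On $X_1$ it
vanishes to order $d$ at the image of $P$. So $D_x^jz$ has at least $q-\Delta$
zeros on $X_1$. By \eqref{chain} it has at most $d+(2j-1)\Delta$ poles. Hence
$q\le2\mu d^2\le2d^3/r$.

\smallskip\noindent\textbf{Claim 2.} \emph{We have $r\mu=a\iota$, where $\iota$
is a power of $p$ and $a=O(1)$.}

We work on $X'=X/G$, where $x$ has degree $m'$. The function $u=y^\omega$ has
$\bar q=q/\varepsilon$ zeros on $X'$, all simple, and \eqref{rel} reads
\begin{equation}\label{varpi}
\omega^{-1}u^{r\mu}u_x=z_x-\beta_x .
\end{equation}
The different of $x$ on $X'$ has finite part of degree
$R'=I/\varepsilon\omega=O(\bar q/r)$. By Lemma \ref{pairs}(a), its exponent $J'$
at infinity is at most $2m'-2$, and is smaller if $R'>0$. The norm of $z$ from
$X_1$ to $X'$ is a separable additive polynomial in $z$, of pole order $d$ prime
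to $p$. Hence $z_x$ has pole order $d+1+J'-2m'\le r\mu$ at infinity.

Suppose first that $m'=1$. Then $z_x$ is a polynomial in $x$ of degree $r\mu$.
By \eqref{varpi}, for each zero $x_0$ of $u$ we have
\[
z_x-\sum x_0^{qi}(b_i)_x=c\,(x-x_0)^{r\mu},
\]
with $c\ne0$ independent of $x_0$. So $(x-x_0)^{r\mu}-(x-x_1)^{r\mu}$ has degree
less than $r\le r\mu/2$ for two distinct zeros $x_0,x_1$. This forces $r\mu$ to
be a power of $p$.

Now let $m'\ge2$. Then $X'$ is not rational, so $R'>0$ and
$m'-1\le J'\le2m'-3$. The pole order of $z_x$ is therefore not divisible by
$m'$, and $z_x\notin\bar k(x)$. Choose a normalized component $C'$ of
$X'\times_{\PP^1}X'$ on which $(z_x)_1\ne(z_x)_2$, of degree $\delta$ over $X'$.
Its genus is $O(\delta\bar q)$. Consider
\[
\chi=(u_1/u_2)^{r\mu}\,(u_x)_1/(u_x)_2 .
\]
Since $\deg\beta_x\ge rq$, \eqref{varpi} shows that the nonzero function
$\chi-1$ vanishes at infinity to total order at least $\delta r\mu(\bar q-1)$.
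Moreover $\deg u_x\le\bar q/2+R'$, by the bound on $v(y_x)$. Write
$\chi=\chi_0^\iota$ with $\chi_0$ separating and $\iota$ a power of $p$. Then
$\chi_0$ has $O(\delta\bar q)$ distinct zeros and poles. As in the
Mason--Stothers theorem, the Hurwitz formula over $0,1,\infty$ gives
$r\mu/\iota=O(1)$.

It remains to see that $\iota\mid r\mu$. The lower bound on $\deg\chi$ shows that
$u_1/u_2$ has at least $\delta\bar q(1-O(1/r))$ zeros, counted with
multiplicity. Those at which $P_1$ or $P_2$ ramifies over the $x$-line account
for $O(\delta R')$ of them. Those at which $u_x(P_2)=0$ account for at most
$\delta(\bar q/2+R')$ more. So some zero remains, and there $\chi$ has order
exactly $r\mu$. This proves Claim 2.

\smallskip
Now $d=a\iota+1$ is a proper divisor of $q+1$. So $q/\iota\equiv a\pmod d$ and
$q/\iota\ne a$, whence $q/\iota>d>\iota$. Then $q/\iota^2$ is an integer
congruent to $-a^2$ modulo $d$. It follows that
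$q\ge\iota^2(d-a^2)\ge c\,d^3$ for an absolute constant $c>0$. For large $r$ this
contradicts Claim 1.
\end{proof}

\begin{prop}\label{large}
If $r$ is large, then $X$ is of type \textup{(iii)}.
\end{prop}
\begin{proof}
By \eqref{div} and Lemma \ref{numbers} we have $\varepsilon\mid\omega-1$ and
$\tau\omega\ge6$. In fact $\varepsilon=\omega-1$. This is clear if $\omega=2$.
If $\zeta$ has order $\omega\ge3$, then $\zeta^q=\zeta^{-1}\neq\zeta$. So
$\F_p(\zeta)=\F_{l^2}$ for some $l$ with $\omega\mid l+1$. The translations of $y$
form a vector space over this field. The commutators of lifts of the
translations by $c\neq0$ and by $ac$, with $a\in\F_{l^2}$, translate $z$ by
$\pm c^{q+1}(a-a^q)$. Hence $\varepsilon\ge l\ge\omega-1$.

Put $b=b_r(x)$, and let $j$ be the third order of $\langle1,y,b\rangle$. There
are $q\tau$ finite points fixed by elements of order $\omega$. At each of them
the vanishing orders of this net are $0$, $1$ and a multiple of $\omega$. The
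multiple exceeds $\omega$ at no more than $(I+rm)/\omega<q\tau$ of them. So
$j\le\omega$. As $p\nmid\omega$, either $j=\omega=2$ or $j\le\varepsilon$.

Put $\mathcal W(w)=b_xD_x^jw-w_xD_x^jb$. By \eqref{rel},
\[
y^q\,\mathcal W(y)=\mathcal W(z)-\sum_{i<r}x^{qi}\mathcal W(b_i).
\]
By \eqref{chain} and Lemma \ref{numbers}, $\mathcal W(z)$ has pole order
$O(j\varepsilon q)=O(mq)$ at $P_0$. The sum has degree at most $(r-1)q+2r$ in
$x$. So $v(\mathcal W(y))\ge(s+m-2)q$. The orders of the nonzero Wronskian
$\mathcal W(y)$ at the finite points add up to at least
$q\tau(\omega-j)-(j+1)R$. Since $R=sq+I$ and $s=\tau(\omega-1)$, we obtain
\[
\varepsilon m'\le j-1+\frac13+\frac{(j+1)I}{q\tau\omega}.
\]
The last term is $O(j/r)$ and $j-1\le\varepsilon$, so $m'=1$. Then $I=0$, and the
inequality gives $j>\varepsilon$. Hence $\omega=2$, $\varepsilon=1$, $m=2\tau$,
and $p$ is odd.

The lifts of the translations now commute. After an affine change of $y$, the
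translations therefore form a subgroup of $\F_q$, and $y\mapsto-y$ is induced by
$G$. Let $F$ be the monic additive polynomial with this subgroup as its set of
roots. Then $K=k(x,y)$, and $F(y)^2$ is a square-free polynomial in $x$ of degree
$q$. So $k(x,F(y))$ is a maximal hyperelliptic function field of genus $(q-1)/2$.
By \cite[Thm.~0.1]{FT} it is the field of $w^2=x^q+x$, whose Weierstrass points
form one orbit under its automorphisms. After an affine change of $x$ we thus have
$x^q+x=(aF(y))^2$ with $a\in k^*$.

Let $N_\pm$ be the number of $y\in k$ with $(aF(y))^q=\pm aF(y)$. These numbers
are powers of $p$ not exceeding $q\tau$. Counting rational points gives
$2g=N_++N_--\tau-q$, while the Hurwitz formula gives $2g\ge q\tau+1-2\tau$. So one
of $N_\pm$ equals $q\tau$. Hence $F(k)\supseteq c\,\F_q$ for some $c\ne0$ with
$(ac)^2\in\F_q$. The trace to $\F_q$ maps $F(k)$ onto $F(\F_q)\ne\F_q$, so $c$ has
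trace zero. Thus $c^2$ and $a^2$ lie in $\F_q$, and scaling $x$ gives (iii).
\end{proof}

\subsection{Case: $n$ bounded}\label{bounded}
Let $2\le r\le r_0$, and let $q$ be large in terms of $r_0$. Note that
$q/(r+1)<m<q/2$.

\begin{lemma}
We have $X\cong\cH/U$, where $d=\#U$ is bounded in terms of $r_0$.
\end{lemma}
\begin{proof}
By \eqref{normal}, $\cD_0$ is spanned by $1,y,z,b_1,\dots,b_r$. Let $j$ be its
third order. If two of the $b_i$ are independent, then $j\le r$. Otherwise
$\dim\cD_0=3$, and Proposition \ref{gk} gives $j\le r+1$, because the
Giulietti--Korchm\'aros curve has $n=2$.

Put $\mathcal W(w)=y'D^jw-w'D^jy$. Then
$\mathcal W(z)=\sum x^{qi}\mathcal W(b_i)$. The $\mathcal W(b_i)$ are not all
zero, since $j$ is an order. So $x^q$ is a root of a nonzero polynomial whose
coefficients are sections of $3\cL+(j+1)\cK$. The leading coefficient must vanish
on the polar divisor of $x^q$. Hence
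\[
qm\le(r+2)(2g-2)+3(q+1),
\]
and Theorem \ref{mw} applies.
\end{proof}

\begin{lemma}
The group $U$ fixes a rational point $P$ of $\cH$ lying over $P_0$.
\end{lemma}
\begin{proof}
Let $P$ lie over $P_0$, with stabilizer $U_0$ of order $e$. Write $l_Q$ for the
tangent line of $\cH$ at $Q$; it cuts out $qQ+\Fr Q$. The pull-back of
$(q+1)P_0$ is cut out by a form of degree $d$. So $e(q+1-m)$ is the order at $P$
of such a form, and therefore lies in an interval $[iq,iq+d]$. This shows that
$e\ge2$.

Let $\bar P$ be the image of $P$ on the maximal curve $\cH/U_0$. This curve is not
Hermitian, so $h^0(q\bar P+\Fr\bar P)\ge4$, and there is a non-gap $\nu$ at
$\bar P$ with $0<\nu<q$. As $\bar P$ is unramified over $P_0$, taking traces gives
$\nu\in H(P_0)$. So $m\mid\nu$. The positive non-gaps at any point of $\cH$ have
the form $cq+i$ with $-c<i\le c$ \cite{GVi}. Writing $e\nu$ in this way, we find
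$c\le d$ and $m\mid cs+i$, with $cs+i>0$. Hence $m\le d(s+1)$, and so $s>d$.

Suppose that $P$ is not rational, and let $\Fr Q=P$. The function $l_Q/l_P$ has
divisor $qQ-(q-1)P-\Fr P$. These points lie over $P_0$ and are fixed by $U_0$.
Taking the norm to $\cH/U_0$ and then the trace to $X$ gives $q-1\in H(P_0)$. So
$s=1$, a contradiction.

So $P$ is rational. Suppose that its orbit has another point, and let $l$ be the
line joining the two. The norm of $l/l_P$ to $X$ has pole order $q+1-i$, where
$i$ is the number of points of the orbit on $l$. As $2\le i\le d$, we get $s<d$,
again a contradiction.
\end{proof}

\begin{prop}\label{small}
The curve $X$ is of type \textup{(iii)}.
\end{prop}
\begin{proof}
Write $\cH$ as $\eta^q+\eta=\xi^{q+1}$, with $P$ at infinity. Then $U$ acts on
$\xi$ by affine maps. If the kernel of this action has order $\varepsilon$, then
$q/\varepsilon\in H(P_0)$. As $m\nmid q$, the action is faithful.

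Let $U_1$ be the Sylow $p$-subgroup, of order $\tau$ and index $\omega$. Let
$H_1$ be the semigroup at infinity of $\cH/U_1$. Since $\cH/U_1\to X$ is tame and
totally ramified, $H(P_0)=\{\nu:\omega\nu\in H_1\}$.

Suppose that $\tau=1$, so that $H_1=\langle q,q+1\rangle$. Then
$(q+1)/\gcd(\omega,q+1)$ is a non-gap. So $\omega$ is prime to $q+1$, and is an
odd divisor of $q-1$. If $\omega\ge5$, then $q-(q-1)/\omega$ and
$q-2(q-1)/\omega$ are non-gaps, which gives $m\mid q$. If $\omega\le3$, then
$m>q/2$. Both are impossible.

So $\tau>1$. Commutators and $p$th powers in $U_1$ fix $\xi$, hence are trivial.
It follows that $p$ is odd and that, after scaling, $U_1$ consists of maps
\begin{equation}\label{U1}
(\xi,\eta)\mapsto\bigl(\xi+c,\ \eta+c\xi+c^2/2+\psi(c)\bigr).
\end{equation}
Here $c$ runs over a subgroup $V$ of $\F_q$, and $\psi$ is an additive polynomial
of degree less than $\tau$ with $\psi(c)^q=-\psi(c)$ on $V$. The function
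$u=\eta-\xi^2/2-\psi(\xi)$ is $U_1$-invariant. If $\deg\psi\ge p$, it yields a
non-gap which is a proper divisor of $q$. So $\psi(\xi)=\theta\xi$ with
$\theta^q=-\theta$, and $2q/\tau\in H_1\subseteq H(P_0)$.

We have $\omega\mid\tau-1$. If $\omega$ is even, then $q/\tau\in H(P_0)$. If
$\omega>1$ is odd, then $H(P_0)$ contains $(q/\tau)(\tau+\omega-1)/\omega$, an odd
multiple of $q/\tau$ below $q$. In both cases $m\mid q$. Hence $\omega=1$.

Let $A$ be the monic additive polynomial with root set $V$, and write
$T^q-T=F(A(T))$. Put $x=\theta^2/2-2u$ and $y=A(\xi+\theta/2)$. Then $K=k(x,y)$ and
$x^q+x=F(y)^2$. The roots of $F$ form the subgroup $A(\F_q)$ of $\F_q$, and
$\deg F>1$ because $m>2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose $r_0$ for Proposition \ref{large}, and then $q_0\ge27$ for Proposition
\ref{small}. We have shown that \eqref{hyp} leads to one of (i)--(v).

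Conversely, the curves (i)--(iv) are quotients of $\cH$ (see \cite{GSX}), so they
are maximal. In (i) and (ii) the semigroups at infinity are $\langle m,q\rangle$
and $\langle\deg F,q+1\rangle$.

The curve (iii) is the quotient by a group \eqref{U1} of order $q/\deg F$ with
$\psi=0$. Each nontrivial element contributes $2$ to the different, so
$g=(q-1)\deg F/2$. This is the number of gaps of
$\langle2\deg F,q,q+1\rangle$, which is therefore the semigroup at infinity.

In (iv) the Hurwitz formula gives $g\ge(q^2-q-2)/6$. This exceeds Castelnuovo's
bound for curves of degree $q+1$ in $\PP^4$, so $n=2$. The curve (v) is maximal
and has the semigroup $\langle\ell^3-\ell^2+\ell,q,q+1\rangle$ at infinity
\cite{GK}. In every case \eqref{hyp} holds.
\end{proof}

\begin{remark}
Further curves appear if \eqref{hyp} is relaxed to $(n-1)m_1\le q+1$. Let
$q\equiv1\pmod4$ be large, and let $i^2=-1$. The quotient of $\cH$ by
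$(\xi,\eta)\mapsto(i\xi,-\eta)$ has positive non-gaps
$(q+1)/2,\,(3q+1)/4,\,q,\,q+1,\dots$ at infinity. So $n=3$ and $(n-1)m_1=q+1$. Its
genus $(q-1)^2/8$ differs from that of every curve with $n=3$ in Theorem
\ref{main}.
\end{remark}

\begin{thebibliography}{GSX}
\bibitem[AG]{AG} M. Abd\'on and A. Garcia, On a characterization of certain
maximal curves, \emph{Finite Fields Appl.} 10 (2004).
\bibitem[B1]{B1} P. Bonacini, On the plane section of an integral curve in
positive characteristic, \emph{Proc. Amer. Math. Soc.} 136 (2008).
\bibitem[B2]{B2} P. Bonacini, Laudal's lemma in positive characteristic,
\emph{J. Algebraic Geom.} 18 (2009).
\bibitem[CKT]{CKT} A. Cossidente, G. Korchm\'aros and F. Torres, On curves
covered by the Hermitian curve, \emph{J. Algebra} 216 (1999).
\bibitem[FG]{FG} S. Fanali and M. Giulietti, On some open problems on maximal
curves, arXiv:0906.2948.
\bibitem[FGT]{FGT} R. Fuhrmann, A. Garcia and F. Torres, On maximal curves,
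\emph{J. Number Theory} 67 (1997).
\bibitem[FT]{FT} R. Fuhrmann and F. Torres, On curves over finite fields with
many rational points, arXiv:alg-geom/9603013.
\bibitem[GSX]{GSX} A. Garcia, H. Stichtenoth and C. Xing, On subfields of the
Hermitian function field, \emph{Compositio Math.} 120 (2000).
\bibitem[GVi]{GVi} A. Garcia and P. Viana, Weierstrass points on certain
non-classical curves, \emph{Arch. Math.} 46 (1986).
\bibitem[GV]{GV} A. Garcia and J. F. Voloch, Wronskians and linear independence
in fields of prime characteristic, \emph{Manuscripta Math.} 59 (1987).
\bibitem[GK]{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal
curves over a finite field, \emph{Math. Ann.} 343 (2009).
\bibitem[Go]{Go} V. D. Goppa, \emph{Geometry and Codes}, Kluwer, 1988.
\bibitem[GP]{GP} L. Gruson and C. Peskine, Genre des courbes de l'espace
projectif, in \emph{Lecture Notes in Math.} 687, Springer, 1978.
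\bibitem[Ha]{Ha} R. Hartshorne, Generalized divisors on Gorenstein curves and a
theorem of Noether, \emph{J. Math. Kyoto Univ.} 26 (1986).
\bibitem[KT]{KT} G. Korchm\'aros and F. Torres, Embedding of a maximal curve in
a Hermitian variety, \emph{Compositio Math.} 128 (2001).
\bibitem[MW]{MW} L. Ma and Y. Wang, Maximal curves of large genus or with many
automorphisms, arXiv:2612.22937.
\bibitem[Pa]{Pa} R. Pardini, Some remarks on plane curves over fields of finite
characteristic, \emph{Compositio Math.} 60 (1986).
\bibitem[RS]{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of
Hermitian function fields over finite fields, \emph{J. Reine Angew. Math.} 457
(1994).
\bibitem[SV]{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves
over finite fields, \emph{Proc. London Math. Soc.} 52 (1986).
\bibitem[Ta]{Ta} S. Tafazolian, A proof of the Korchm\'aros--Torres conjecture
on the genus of maximal curves, arXiv:2612.02651.
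\end{thebibliography}
\end{document}
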